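\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\newcommand{\CM}{\mathbb C}
\newcommand{\RM}{\mathbb R}
\newcommand{\NM}{\mathbb N}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\QM}{\mathbb Q}
\newcommand{\DM}{\mathbb D}
\newcommand{\Kt}{\mathcal K}
\newcommand{\Lt}{\mathcal L}
\newcommand{\Et}{\mathcal E}
\newcommand{\Rt}{\mathcal R}
\newcommand{\Jt}{\mathcal J}
\newcommand{\Tt}{\mathcal T}
\newcommand{\tf}{\mathfrak t}
\newcommand{\mf}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}

\title[Versal deformations without positivity]{Versal deformations of vector field singularities without positivity}
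\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Garay and van Straten stated a versal deformation theorem over a Cantor set for holomorphic vector fields whose linear part is semi-simple and satisfies Bruno's condition and two positivity conditions. We prove such a theorem for every singular germ. Our Cantor set constrains Floquet exponents as well as frequencies, and this is unavoidable. For Bruno eigenvalues the central fibre is Bruno's formal set $\mathcal B$, which is therefore analytic. With no arithmetic condition at all, a regular formal family of invariant toric varieties with non-degenerate frequencies is realised over a set of density one. Non-degeneracy cannot be dropped: we construct a family with algebraic eigenvalues in which the formal invariant variety fails to exist for almost every value of the parameter.
\end{abstract}
\maketitle
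\tableofcontents

\section{Introduction}
The transformation that brings a holomorphic vector field to its Poincar\'e--Dulac normal form usually diverges. Some of the invariant varieties visible in the normal form exist nonetheless. The model case is the Hopf bifurcation
$$\dot x=(\alpha+xy-\mu)x,\qquad \dot y=-\alpha y,$$
where the cylinders $xy=\mu$ carry a linear flow and shrink to the cone $xy=0$. Pyartli showed that this picture survives perturbation \cite{Pyartli72}, and Bruno showed that in higher dimensions the corresponding formal family need not be analytic \cite{Bruno74}.

Stolovitch proved that the resonant cone is analytic under an arithmetic condition and a positivity condition on the resonances \cite{Sto94}. Massetti, Procesi and Stolovitch replaced positivity by a hypothesis on the first terms of the normal form \cite{MPS}. Cantor families of invariant varieties were found by Stolovitch for perturbations of integrable fields whose normal forms remain integrable and whose resonant monomials are algebraically independent \cite{Sto05}.

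Garay and van Straten proposed to gather these varieties into a versal deformation over a Cantor set \cite{GvS}. Their main theorem assumes a semi-simple linear part, Bruno's condition, and the positivity conditions P1 and P2 recalled in \ref{SS:cone}. From it they derive a continuous family of invariant manifolds, of positive measure when the frequencies are non-degenerate. They expect that positivity can be relaxed.

We remove all these assumptions on the linear part. The statement has to change in two ways. Without P2 the resonant cone can diverge (\ref{SS:cone}). And even under the hypotheses of \cite{GvS}, a Cantor condition on the frequencies alone does not guarantee that the invariant manifolds exist (\ref{SS:floquetex}). Both difficulties disappear when the characteristic polynomial of the Floquet matrix is added as an independent variable. Theorem \ref{SS:main} is the resulting versal deformation theorem. It holds for every singular germ, over an explicit Cantor set, with $C^\infty$ dependence on the base. (Statements are referred to by the number of their subsection.) It has three consequences.

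First, it gives the family of invariant manifolds of \cite{GvS} without P1, under a weakening of P2, and over a set of density one (Theorem \ref{SS:versal}).

Second, for Bruno eigenvalues its central fibre is Bruno's formal set $\mathcal B$, which is thus analytic (Corollary \ref{SS:central}). Bruno asserted this analyticity \cite{Bruno89}; Mart\'\i n-Vega and Panazzolo report that they could not locate a proof \cite{MP}. Their own main theorem asserts, for logarithmic fields, the analyticity of an ideal in which Bruno's nilpotency condition is omitted. The example of \ref{SS:floquetex} contradicts that statement as we read it, and we do not use it.

Third, in an arbitrary family and with no arithmetic condition, every regular formal family of invariant toric varieties with non-degenerate frequencies is realised over a set of density one (Theorem \ref{SS:branch}). Such families occur in the detuning deformation of every singularity.

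One would like to drop non-degeneracy too, at least for Diophantine eigenvalues, as Herman's conjecture does for Hamiltonian systems. This is impossible: in Theorem \ref{SS:counter} even positive measure fails. The example is not Hamiltonian and says nothing about Herman's conjecture itself.

Our method combines Moser's modifying terms \cite{Moser,BHS}, a Newton step in a moving frame as in \cite{LGJV}, and Bruno's doubling of the order \cite{Bruno71}. Treating a function as an independent variable and working modulo its graph is the device applied to resonant monomials in \cite{Bruno74,Sto05,GvS}. The measure estimates follow Pyartli and R\"ussmann \cite{Pyartli69,Russmann}. The last example is an analytic counterpart of the alternating $C^\infty$ construction of Eliasson, Fayad and Krikorian \cite{EFK}.

\section{Resonances and divergence}
\subsection{Weights and orders}
Throughout, $X(x,\mu)$ is a holomorphic germ $(\CM^d\times\CM^l,0)\to(\CM^d,0)$, viewed as a family of vector fields in $x$, and $D$ is the derivative in $x$. Let $DX(0)=S+N_0$ be the Jordan decomposition, with $S$ diagonal with entries $\Lambda=(\lambda_1,\dots,\lambda_d)$. We identify $\omega\in\CM^d$ with a diagonal matrix and put $\partial_\omega=\sum\omega_ix_i\partial_{x_i}$.

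We use series with scalar, vector and matrix values. With $E_i$ and $E_{ij}$ the standard bases, their monomials are graded as follows:
$$\begin{array}{c|ccc}
 & x^J\mu^I & x^J\mu^IE_i & x^J\mu^IE_{ij}\\ \hline
\text{weight} & J & J-E_i & J+E_j-E_i\\
\text{order} & |I|+|J| & |I|+|J|-1 & |I|+|J|
\end{array}$$
Both gradings are additive under products. All weights lie in $\Kt=\{J-E_i: J\in\NM^d,\ 1\le i\le d\}$. A weight $K$ is \emph{resonant} if $(\Lambda,K)=0$, and $\Pi$ is the projection onto resonant monomials. Let $\Kt_n$ be the set of non-resonant weights $J-E_i$ with $|J|\le2^n$. It contains the weight of every non-resonant monomial of order $<2^n$.

The space of \emph{frequencies} is
$$\tf=\{\omega\in\CM^d:(\omega,K)=0\text{ for all resonant }K\in\Kt\}.$$
It is a rational subspace containing $\Lambda$, and $T=\exp\tf$ is an algebraic torus. A series is resonant exactly when it is $T$-equivariant. For $\omega\in\tf$ let $\Lt$ multiply a monomial of weight $K$ by $(\omega,K)$. Thus $\Lt h=\partial_\omega h-\omega h$ on vectors and $\Lt M=\partial_\omega M-[\omega,M]$ on matrices, and $\Lt$ obeys the Leibniz rule.

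\subsection{The Poincar\'e--Dulac normal form}
After a linear substitution $x\mapsto x+A\mu$, the terms of order $0$ of $X$ are resonant. The Poincar\'e--Dulac theorem then gives a formal map $\widehat\Psi$, equal to $x$ plus terms of positive order, such that
\begin{equation}\label{E:PD}
X\circ\widehat\Psi=D\widehat\Psi\cdot\widehat X,\qquad \Pi\widehat X=\widehat X.
\end{equation}
We say that $X$ is \emph{prepared to level $m$} if it agrees with $\widehat X$ in orders $<2^m$. Any level is reached by using a truncation of $\widehat\Psi$ as a change of coordinates.

\subsection{The resonant cone}\label{SS:cone}
Let $\pi=(u_1,u_2,\dots)$ be the finite minimal system of generators of the invariant monomials in $x$. The \emph{resonant cone} is $\pi^{-1}(0)$, in normalising coordinates. Let $Y_1,\dots,Y_k$ be the resonant fields $x^JE_i$ which are not divisible by any $u_j$; by Dickson's lemma there are finitely many. The conditions of \cite{GvS} are:
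\begin{enumerate}
\item[P1)] the $u_j$ are algebraically independent;
\item[P2)] the $Y_j$ are the fields $x_iE_i$.
\end{enumerate}
Without P2 the cone can diverge. Take
$$X=x_1\partial_{x_1}+(2x_2+x_1^2)\partial_{x_2}-\sqrt2\,x_3\partial_{x_3}+\frac{x_2x_3}{(1-x_2)(1-x_3)}\,\partial_{x_4}.$$
Here $\pi=x_4$, and the cone is the zero set of the formal first integral $x_4-h(x_1,x_2,x_3)$. For $i,j\geq1$ the coefficient of $x_1^{2i}x_3^j$ in $h$ is $(-1)^i\,i!/(2i-j\sqrt2)^{i+1}$. The choice $j=\lfloor i\sqrt2\rfloor$ shows that $h$ diverges.

\subsection{Frequencies are not enough}\label{SS:floquetex}
Put $u=x_3x_4$ and $\varphi=(1-x_1)^{-1}(1-x_2)^{-1}$. Let $\Lambda=(1,-\sqrt2,\sqrt3,-\sqrt3)$, which satisfies P1, P2 and Bruno's condition, and let
$$X=\partial_\Lambda+(u-\mu+\partial_\Lambda\log\varphi)\,x_3\partial_{x_3}.$$
The function $v=\varphi/u$ satisfies $Xv=\mu v-\varphi$. Set
$$H=\sum_{(i,j)\ne(0,0)}\frac{x_1^ix_2^j}{\mu-i+j\sqrt2},$$
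expanded at $\mu=0$. Then $X(v-H)=\mu(v-H)-1$. Hence the new coordinate $x_3/(\varphi-uH)$, in place of $x_3$, gives the normal form $\partial_\Lambda+(u-\mu)x_3\partial_{x_3}$. Its invariant manifolds $u=\mu$ all have frequency $\Lambda$. In the original coordinates they read $u=\mu\varphi/(1+\mu H)$.

The poles of $H$ accumulate at $\mu=0$, so $H$ diverges. By the implicit function theorem, the formal hypersurface $u=\mu\varphi/(1+\mu H)$ is therefore not analytic. If $\mu$ is regarded as a coordinate, $X$ is logarithmic and this hypersurface is defined by the ideal considered in \cite{MP}.

Moreover, for $\mu=i-j\sqrt2$ there is no invariant manifold $v=v(x_1,x_2,x_4)$ over the product of a bidisc and an annulus: the coefficient of $x_1^ix_2^j$ in $Xv=\mu v-\varphi$ would give $0=-1$. The Cantor set of \cite{GvS} restricts only the frequencies and leaves $u$ and $\mu$ free, so invariant manifolds cannot exist over all of it. The missing quantity is the Floquet exponent, here equal to $\mu$.

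\section{The formal versal deformation}
\subsection{Floquet variables}
For a matrix $B$ let $\chi(B)\in\CM^d$ be the vector of non-leading coefficients of $\det(z-B)$. Let $p\in\CM^d$ be a new variable, let $\beta_1,\dots,\beta_d$ be the roots of $z^d+p_1z^{d-1}+\dots+p_d$, and put
$$\Delta(z,p)=\prod_i(z-\beta_i)\prod_{i,j}(z-\beta_i+\beta_j).$$
This is a polynomial in $(z,p)$, monic of degree $\nu=d^2+d$ in $z$, and $\Delta(z,0)=z^\nu$. The base of our deformation has coordinates $y=(\omega,p)\in\tf\times\CM^d$ and origin $y_0=(\Lambda,0)$. The small denominators are
$$\Delta_K(y)=\Delta((\omega,K),p).$$

We look for $w=(\Phi,c,U,M,B,V)$, where $\Phi,c,U_1,\dots,U_d$ are vector series in $(x,\mu)$ and $M,B,V_1,\dots,V_d$ are matrix series. We require that $c$ and $B$ be resonant and that, with $q=\chi(B)-p$,
\begin{align}
X\circ\Phi&=\partial_\omega\Phi+c-q\cdot U,\label{E:1}\\
(DX\circ\Phi)M&=\partial_\omega M+M(\omega+B)-q\cdot V.\label{E:2}
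\end{align}
Here $q\cdot U=\sum q_iU_i$. The field $\omega x$ preserves the ideal $(c,q)$. On its zero set, $\Phi$ carries $\omega x$ to $X$. There the frame $Me^{t\omega}$ reduces the variational equation to the constant matrix $B$, whose characteristic polynomial is given by $p$.

Put $f=X-\omega x$. If $X$ is prepared to level $m$, let $c_m$ be the part of $f$ of order $<2^m$, and start from
$$w_m=(x,c_m,0,1,Dc_m,0).$$

\subsection{The formal theorem}\label{SS:formal}
\begin{theorem}
Let $X$ be prepared to level $m$. Equations \eqref{E:1} and \eqref{E:2} have a formal solution $w$ that agrees with $w_m$ in orders $<2^m$. Its part $w_n$ of order $<2^n$ is holomorphic in $y$ wherever $\Delta_K(y)\ne0$ for all $K\in\Kt_n$.
\end{theorem}
\begin{proof}
The equations say that the errors
\begin{align*}
\Et_1&=\Lt\Phi-f(\Phi)+c-q\cdot U,\\
\Et_2&=\Lt M-Df(\Phi)M+MB-q\cdot V
\end{align*}
vanish. For $w_m$ they have order $\ge2^m$. Suppose that for $w_n=(\Phi,\dots,V)$ they have order $\ge2^n$. We construct a correction $\delta w$ with orders in $[2^n,2^{n+1})$. In the rest of the proof, terms of order $\ge2^{n+1}$ are discarded. This includes all terms quadratic in $\delta w$ and the errors.

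Write $\delta\Phi=Mh$, $\delta M=Mg$ and $\delta q=d\chi(B)\delta B$. Since
$$\Lt M-Df(\Phi)M=\Et_2-MB+q\cdot V,$$
the errors of $w_n+\delta w$ are
\begin{equation}\label{E:new}
\begin{aligned}
&M\big((\Lt-B)h-\Rt_1\big)+q\cdot(Vh-\delta U),\\
&M\big((\Lt-\ad B)g-\Rt_2\big)+q\cdot(Vg-\delta V),
\end{aligned}
\end{equation}
where
\begin{align*}
\Rt_1&=M^{-1}(-\Et_1-\delta c+\delta q\cdot U),\\
\Rt_2&=M^{-1}\big(-\Et_2+D^2X(\Phi)(Mh)M+\delta q\cdot V\big)-\delta B.
\end{align*}

\emph{Inversion modulo $q$.} The operator $\widetilde B=B\oplus\ad B$ on pairs (vector, matrix) has $\det(z-\widetilde B)=\Delta(z,\chi(B))$. Choose a polynomial vector $\Delta'$ with
$$\Delta(z,p')-\Delta(z,p)=(p'-p)\cdot\Delta'(z,p,p').$$
Define operators $G$ and $H$ which kill resonant monomials and act on a monomial of non-resonant weight $K$ by
$$G=\frac{\adj((\omega,K)-\widetilde B)}{\Delta_K(y)},\qquad H=\frac{\Delta'((\omega,K),p,\chi(B))}{\Delta_K(y)}.$$
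The adjugate is a polynomial in $(\omega,K)$, $\widetilde B$ and $\chi(B)$. As $B$ is resonant, $G$ does not change the value of $(\omega,K)$, and it does not lower the order. Consequently
$$(\Lt-\widetilde B)G=1-\Pi+q\cdot H.$$
So if $\Pi\Rt_1=\Pi\Rt_2=0$, the errors \eqref{E:new} vanish for
\begin{equation}\label{E:step}
\begin{aligned}
h&=G\Rt_1,&\qquad \delta U&=MH\Rt_1+Vh,\\
g&=G\Rt_2,& \delta V&=MH\Rt_2+Vg.
\end{aligned}
\end{equation}

\emph{The resonant terms.} Put $\xi=(\delta c,\delta B)$ and
$$\Theta\xi=(1-M^{-1})\delta c+\delta q\cdot M^{-1}U.$$
Then $\Rt_1=-M^{-1}\Et_1-\delta c+\Theta\xi$ and $h=-GM^{-1}\Et_1+G\Theta\xi$. The conditions $\Pi\Rt_i=0$ become $\xi=\xi_0+\Tt\xi$, with
\begin{align*}
\xi_0&=-\Pi\Big(M^{-1}\Et_1,\ M^{-1}\big(\Et_2+D^2X(\Phi)(MGM^{-1}\Et_1)M\big)\Big),\\
\Tt\xi&=\Pi\Big(\Theta\xi,\ M^{-1}\big(D^2X(\Phi)(MG\Theta\xi)M+\delta q\cdot V\big)\Big).
\end{align*}
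Since $M-1$, $U$ and $V$ have positive order, $\Tt$ raises the order and is nilpotent. Thus $\xi=\sum_i\Tt^i\xi_0$ is the unique solution, and we put $w_{n+1}=w_n+\delta w$. The only denominators used are the $\Delta_K$ with $K\in\Kt_{n+1}$.
\end{proof}

\subsection{The Bruno ideal}\label{SS:ideal}
Put $F=\widehat X-\omega x$. The equation $F=0$ says that the $T$-orbit of $x$ is invariant under the normal form and carries the linear flow $\omega x$.
\begin{definition}
The \emph{Bruno ideal} is
$$\mathcal I=(F,\ \chi(DF)-p)\subset\CM[[x,\mu,y-y_0]].$$
\end{definition}
Since $\Delta_K(y_0)=(\Lambda,K)^\nu\ne0$ for non-resonant $K$, the solution $w$ can also be expanded in this ring.
\begin{proposition}
The formal automorphism $\Xi=\widehat\Psi^{-1}\circ\Phi$ pulls $\mathcal I$ back to $\Jt=(c,q)$.
\end{proposition}
\begin{proof}
Let $\mf$ be the maximal ideal and $Q=D\widehat\Psi(\Xi)$. By \eqref{E:PD}, equation \eqref{E:1} reads $Q(F(\Xi)-\Lt\Xi)=c-q\cdot U$. The entries of $Q-1$ and $U$ lie in $\mf$, so
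\begin{equation}\label{E:cong}
F(\Xi)-\Lt\Xi\equiv c\pmod{\mf\Jt}.
\end{equation}
Put $\Xi_0=\Pi\Xi$ and $\Xi_1=\Xi-\Xi_0$. Then $F(\Xi_0)$ is resonant, and $F(\Xi)-F(\Xi_0)=(N_0+N')\Xi_1$ with $N'$ a matrix over $\mf$. On a non-resonant weight, $\Lt-N_0$ is invertible over $\CM[[y-y_0]]$. The ideals $\mf\Jt+\mf^j$ are $T$-stable. So the non-resonant part of \eqref{E:cong} shows that $\Xi_1\in\mf\Jt+\mf^j$ implies $\Xi_1\in\mf\Jt+\mf^{j+1}$. By Krull's theorem $\Xi_1\in\mf\Jt$, and therefore $F(\Xi)\equiv c$ modulo $\mf\Jt$.

Now work modulo $(c)+\mf\Jt$, where $\partial_\omega\Xi\equiv\widehat X(\Xi)$. Differentiating \eqref{E:PD} gives $DX(\Phi)Q\equiv\partial_\omega Q+Q\,D\widehat X(\Xi)$. With $M=QM'$, equation \eqref{E:2} becomes
$$DF(\Xi_0)M'\equiv\Lt M'+M'B.$$
Its resonant part says that $\Pi M'$, which is invertible, conjugates $B$ to $DF(\Xi_0)$. Hence $\chi(DF(\Xi))-p\equiv q$. We have shown that $\Xi^*\mathcal I+\mf\Jt=\Jt$, and Nakayama's lemma concludes the proof.
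\end{proof}

\section{Versal deformations over a Cantor set}
\subsection{Bruno sequences}
A \emph{Bruno sequence} is a non-increasing sequence $a=(a_n)$ in $]0,1]$ with $\sum2^{-n}|\log a_n|<\infty$. Let $\sigma_n$ be the minimum of $1$ and the numbers $|(\Lambda,K)|$, $K\in\Kt_n$. We call $\Lambda$ \emph{Bruno} if $\sigma$ is a Bruno sequence. Given $m$ and a Bruno sequence $a$, put $b_n=2^{(n+1)\nu}/a_{n+1}$ and
$$Z(a)=\{y:|y-y_0|\le1,\ |\Delta_K(y)|\ge a_n\text{ for all }n>m,\ K\in\Kt_n\}.$$

The norm $\|\cdot\|_r$ of a series is the sum of the moduli of its coefficients, each multiplied by $r^{\rm order}$. It is submultiplicative. We write $\DM_r$ for a polydisc of radius $r$ centred at $0$.

\subsection{The versal deformation theorem}\label{SS:main}
\begin{theorem}
Let $X$ be any family, prepared to level $m$. There is $\kappa>0$ with the following property. For every Bruno sequence $a$, put
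$$R=\kappa\prod_{n>m}a_n^{4/2^n}.$$
Then there is a $C^\infty$ map $w=(\Phi,c,U,M,B,V)$ on $\DM_R\times\tf\times\CM^d$, holomorphic in $(x,\mu)\in\DM_R$, such that:
\begin{enumerate}[{\rm 1)}]
\item $c$ and $B$ are resonant, $M$ is invertible, and $x\mapsto\Phi$ is an embedding;
\item at each $y\in Z(a)$, the map $w$ and all its $y$-derivatives are those of the formal solution of \ref{SS:formal}; in particular \eqref{E:1} and \eqref{E:2} hold;
\item for $r\le R$ and $j\ge0$, with $C_j$ independent of $a$,
$$\|\partial_y^j(w-w_m)\|_r\le C_j\sum_{n\ge m}b_n^j\,(r/2R)^{2^n}.$$
\end{enumerate}
Hence, for $y=(\omega,p)\in Z(a)$, the map $\Phi$ sends the analytic space
$$\mathcal V_y=\{(x,\mu)\in\DM_R: c=0,\ \chi(B)=p\}$$
onto an invariant space of $X$ and carries the linear field $\omega x$ to $X$. The Floquet exponents are the roots $\beta_i$.
\end{theorem}

\subsection{Proof of convergence}
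The letter $C$ denotes constants depending only on $X$ and $m$. Choose $r_m\le1$ such that $X$ converges absolutely on the closure of $\DM_{3r_m}$. If $r\le r_m$, $|y-y_0|<2$ and $\|\Phi-x\|_r\le1$, then
$$\|f(\Phi)\|_r+\|Df(\Phi)\|_r\le C,\qquad\|D^2X(\Phi)(h)\|_r\le C\|h\|_r.$$
For a small constant $\e$, put
$$\theta_n=(\e2^{-n}/b_n)^2,\qquad r_{n+1}=r_n\theta_n^{1/2^n}\qquad(n\ge m).$$
The limit of $r_n$ is a constant multiple of $\prod_{n>m}a_n^{4/2^n}$; we call it $2R$. Let $\Omega_n$ be the open set where $|y-y_0|<2$ and $|\Delta_K(y)|>a_j/2$ for all $m<j\le n$ and $K\in\Kt_j$. We claim that
\begin{equation}\label{E:ind}
\|w_{n+1}-w_n\|_{r_{n+1}}\le\e2^{-n}\quad\text{on }\Omega_{n+1}.
\end{equation}
Assume this for smaller indices, so that $\|w_j-w_m\|_{r_j}\le2\e$ for $m\le j\le n$. Use the notation of \ref{SS:formal} and write $\|\cdot\|$ for $\|\cdot\|_{r_{n+1}}$. Call the terms with orders in $[2^j,2^{j+1})$ the \emph{$j$-th block}.

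\emph{The errors.} The terms $\Lt\Phi$ and $\Lt M$ have order $<2^n$. The other terms of $\Et_1$ and $\Et_2$ have $r_n$-norm $\le C$. So the $n$-th blocks of the errors have norm $\le C\theta_n$.

\emph{The denominators.} Let $m\le j\le n$. On terms whose weights agree on $\tf$ with elements of $\Kt_{j+1}$, the operators $G$ and $H$ have norm $\le Cb_j$. Indeed $|(\omega,K)|\le C2^j$ there, and $\|B\|\le C$.

\emph{The operator $\Tt$.} Only the blocks $m\le j<n$ of $1-M^{-1}$ and $M^{-1}U$ contribute to $\Theta\xi$, since $\xi$ has order $\ge2^n$. The $j$-th block depends only on $w_{j+1}$, so its $r_{j+1}$-norm is $\le C$. As $r_{n+1}\le r_{j+2}$, its norm is at most
$$C(r_{j+2}/r_{j+1})^{2^j}=C\theta_{j+1}^{1/2}\le C\e2^{-j}/b_j.$$
In $\Theta\xi$ this block is multiplied by $\delta c$ or $\delta q$. These are resonant, so the weights are unchanged on $\tf$, and applying $G$ costs only $Cb_j$. Summing over $j$ gives
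$$\|\Theta\xi\|+\|G\Theta\xi\|\le C\e\|\xi\|.$$
Since $\|V\|\le2\e$, we get $\|\Tt\|\le C\e\le1/2$ for $\e$ small.

It follows that $\|\xi\|\le2\|\xi_0\|\le Cb_n\theta_n$. The same bound then holds for $h$, $\Rt_1$ and $\Rt_2$. By \eqref{E:step},
$$\|\delta w\|\le Cb_n^2\theta_n=C\e^24^{-n},$$
which proves \eqref{E:ind} for $\e$ small.

For $K\in\Kt_j$ the gradient of $\Delta_K$ is bounded by $C2^{j\nu}$. Hence $\Omega_{n+1}$ contains the $1/(Cb_n)$-neighbourhood of $Z(a)$. Choose smooth functions $0\le\psi_n\le1$, equal to $1$ near $Z(a)$ and supported within half this distance of it, with $|\partial^j\psi_n|\le C_jb_n^j$. Define
$$w=w_m+\sum_{n\ge m}\psi_n\,(w_{n+1}-w_n).$$
The $n$-th term has order $\ge2^n$, so \eqref{E:ind} and Cauchy's inequalities give 3). The series in 3) converges because $\log b_n=o(2^n)$. Thus $w$ is smooth, and 2) holds by construction. Finally $\|w-w_m\|_{2R}\le2\e$ gives $|D\Phi-1|+|M-1|\le C\e$ on $\DM_R$, which proves 1).\qed

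\subsection{The central fibre}\label{SS:central}
Bruno's set $\mathcal B$ is the formal locus where the normal form equals $\tau Sx$ for a scalar $\tau$ and $D\widehat X-\tau S$ is nilpotent. We keep $\tau$ as a coordinate.
\begin{corollary}
Let $\Lambda$ be Bruno. The ideal
$$\big(\widehat X-\tau Sx,\ \chi(D\widehat X-\tau S)\big)\subset\CM[[x,\mu,\tau-1]],$$
transported by $\widehat\Psi$ to the original coordinates, is generated by convergent series. On the space it defines, $X$ is analytically conjugate to $\tau Sx$.
\end{corollary}
\begin{proof}
Take $a_n=(\sigma_n/2)^\nu$. Then $(\tau\Lambda,0)\in Z(a)$ for $\tau$ near $1$. On this disc $w$ is a uniform limit of holomorphic maps. By Proposition \ref{SS:ideal}, the transported ideal is $(\Phi^{-1})^*(c,q)$.
\end{proof}

\section{Families of invariant varieties}
\subsection{The size of the Cantor set}\label{SS:measure}
A formal map $\hat\omega:(\CM^e,0)\to(\tf,\Lambda)$ is \emph{non-degenerate} if every $K\in\RM^d$ with $(\hat\omega,K)=0$ vanishes on $\tf$. This is R\"ussmann's condition. No condition will be needed on the Floquet exponents. For $s,A\ge1$ and $0\le\rho<1$ put
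\begin{equation}\label{E:a}
a_n(\rho)=\max(\rho,\,2^{-n\nu}\sigma_n^\nu)^A\;2^{-s(d+1)n}.
\end{equation}
This is a Bruno sequence if $\rho>0$. If $\Lambda$ is Bruno, then so is $a(0)$; in that case $Z(a(0))$ contains $y_0$ and all the sets $Z(a(\rho))$.

\begin{lemma}
Let $\hat y=(\hat\omega,\hat p)$ be a formal map with $\hat y(0)=y_0$ and $\hat\omega$ non-degenerate. There is an integer $s\ge1$ with the following property. Let $O_\rho\subset\{|t|<\rho\}$ be open sets meeting each real line in a bounded number of intervals. Let $y_\rho:O_\rho\to\tf\times\CM^d$ be maps whose derivatives of order $\le s$ differ from those of $\hat y$ at $0$ by $O(\rho)$. Then for every $A\geq1$, the set where $y_\rho\notin Z(a(\rho))$ has measure $O(\rho^{A/s})$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Let $\|K\|$ be the norm of $K$ as a linear form on $\tf$. By non-degeneracy there is $s_0\ge1$ such that the $s_0$-jet of $(\hat\omega,K)$ is non-zero for all real $K$ with $\|K\|=1$. Put $s=\nu s_0$. By compactness, the $s$-jet of $(\hat\omega,K)^\nu$ has norm $\ge c_0\|K\|^\nu$ for some $c_0>0$. It differs from the $s$-jet of $\Delta_K\circ\hat y$ by $O(\|K\|^{\nu-1})$.

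The restrictions of integer vectors to $\tf$ form a lattice, so only finitely many have $\|K\|$ below a given bound. For the non-resonant ones $\Delta_K(y_0)\ne0$. So, after decreasing $c_0$, the $s$-jet of $\Delta_K\circ\hat y$ has norm $\ge c_0\|K\|^\nu$ for all non-resonant $K\in\Kt$.

The jets of $\Delta_K\circ y_\rho$ differ from this one by $O(\rho\|K\|^\nu)$. Hence, for $\rho$ small and each $K$, there are $j\le s$ and a real direction such that the $j$-th derivative of the real or imaginary part of $\Delta_K\circ y_\rho$ in that direction has modulus $\ge c_1$ throughout $O_\rho$. Here $c_1>0$ does not depend on $K$ or $\rho$.

We now use a standard fact \cite{Pyartli69}: if a real function on an interval has $|\varphi^{(j)}|\ge c_1$ with $j\geq1$, then $\{|\varphi|<\eta\}$ has length $\le C_j(\eta/c_1)^{1/j}$. With Fubini's theorem it shows that $\{|\Delta_K\circ y_\rho|<\eta\}$ has measure $\le C\eta^{1/s}$ for $\eta\le1$. The case $j=0$ is trivial.

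For $K\in\Kt_n$ we also have $|\Delta_K(y_\rho)-(\Lambda,K)^\nu|\le C2^{n\nu}\rho$, with $C\geq1$. If $2^{-n\nu}\sigma_n^\nu\ge2C\rho$, this gives $|\Delta_K|\ge\sigma_n^\nu/2\ge a_n(\rho)$, and nothing is excluded at level $n$. Otherwise $a_n(\rho)\le(2C\rho)^A2^{-s(d+1)n}$. Since $\Kt_n$ has $O(2^{nd})$ elements, the measure excluded at level $n$ is $O(\rho^{A/s}2^{-n})$.
\end{proof}

\subsection{Versal families}\label{SS:versal}
Consider a family with parameters $(\mu,\phi)$, where $\phi\in\CM^k$ and $k$ is the number of generators $Y_j$. Let $g_j(\mu,\phi)$ be the coefficient of $Y_j$ in $\widehat X-Sx$. We call the family \emph{infinitesimally versal} if $g(0)=0$ and $\partial g/\partial\phi(0)$ is invertible.

If $N_0=0$ and all the $Y_j$ are linear, then $X+\sum\phi_jY_j$ is infinitesimally versal, because normalisation does not change its resonant terms of order $1$. Under P2 this is the detuning deformation of \cite{GvS}. It also covers the resonance $(1,1,-2)$, given there as a case in which both P1 and P2 fail. The example of \ref{SS:cone} shows that the condition $g(0)=0$ cannot be omitted below.

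\begin{theorem}
Let $\Lambda$ be Bruno, let $X(x,\mu,\phi)$ be infinitesimally versal, and let $N\ge1$. There are $R>0$, a smooth germ $\phi(x^*,\mu,\omega)$ vanishing at $(0,0,\Lambda)$, and a closed set $\mathcal C$ containing this point, such that:
\begin{enumerate}[{\rm 1)}]
\item the complement of $\mathcal C$ has relative measure $O(\rho^N)$ in the ball of radius $\rho$ about $(0,0,\Lambda)$;
\item for $(x^*,\mu,\omega)\in\mathcal C$, a holomorphic embedding of $\DM_R$ maps the whole fibre $\{\pi(x)=\pi(x^*)\}\cap\DM_R$ onto an invariant variety of $X(\cdot,\mu,\phi(x^*,\mu,\omega))$, and carries $\omega x$ to this field on the fibre.
\end{enumerate}
The embedding depends smoothly on $(x^*,\mu,\omega)$, so these varieties degenerate to the resonant cone.
\end{theorem}
\begin{proof}
Prepare $X$ to a level $m$ with $2^m>\deg Y_j$ for all $j$, and apply Theorem \ref{SS:main} with $a=a(0)$. Fix a factorisation of each resonant vector monomial as some $Y_j$ times an invariant monomial. This gives $c=\sum c^{(j)}Y_j$, where the $c^{(j)}$, like $q$, are smooth and constant on the fibres of $\pi$.

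At the origin, $c^{(j)}=0$ and $q=0$. By the choice of $m$, the Jacobian of $(c^{(j)},q)$ in $(\phi,p)$ is block triangular there, with diagonal blocks $\partial g/\partial\phi(0)$ and $-1$. So we can solve $c^{(j)}=q=0$ for $(\phi,p)$ as smooth functions of $(x^*,\mu,\omega)$. Let $\mathcal C$ be the set where $(\omega,p)\in Z(a(0))$. Over $\mathcal C$ the whole fibre lies in $\mathcal V_y$, which proves 2).

The Taylor series of $(\omega,p)$ at the origin is determined by the formal solution, so it does not depend on $s$ or $A$. Its first component is non-degenerate, as $\omega$ is a free variable. Taking $s$ from Lemma \ref{SS:measure} and $A$ large gives 1).
\end{proof}

\subsection{Arbitrary families}\label{SS:branch}
Recall that $F=\widehat X-\omega x$.
\begin{definition}
A \emph{branch} is a formal map $\zeta=(\hat x,\hat\mu,\hat\omega)$ of $t\in\CM^e$, with values in $\CM^d\times\CM^l\times\tf$, such that $\zeta(0)=(0,0,\Lambda)$ and $F\circ\zeta=0$. It is \emph{regular} along a $d$-dimensional subspace $W$ if the series $\delta(t)=\det(dF(\zeta(t))|_W)$ is not identically zero.
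\end{definition}

\begin{theorem}
Let $\Lambda$ be arbitrary, let $\zeta$ be a branch regular along $W$ with $\hat\omega$ non-degenerate, and let $N\ge2$. Prepare $X$ to a sufficiently high level $m$, and let $\zeta_m$ be a holomorphic germ with the same $2^m$-jet as $\zeta$. For $\rho$ small and all $|t|<\rho$ outside a set of relative measure $O(\rho^N)$, there exist:
\begin{enumerate}[{\rm 1)}]
\item a point $(x^*,\mu,\omega)\in\zeta_m(t)+W$ at distance $O(\rho^N)$ from $\zeta_m(t)$;
\item a holomorphic embedding $\Phi$ of $\DM_R$, with $R\ge\rho^{1/N}$ and $\Phi(x)=x+O(\rho^N)$ for $x=O(\rho)$.
\end{enumerate}
The embedding maps the toric variety $\overline{Tx^*}\cap\DM_R$ onto an invariant variety of $X(\cdot,\mu)$ and carries $\omega x$ to this field on it. If $\Lambda$ is Bruno, $R$ can be taken independent of $\rho$.
\end{theorem}
\begin{proof}
Let $s$ be given by Lemma \ref{SS:measure} for $\hat y=(\hat\omega,\chi(DF\circ\zeta))$. Let $s_1\ge1$ be such that $\delta$ has a non-zero $s_1$-jet. Put
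$$A=s(N+2e),\qquad A_1=s_1(N+2e),\qquad A_2=(s+1)A_1+N.$$
Choose $m$ so that
$$4A/2^m<1/N,\qquad L:=2^{m-1}-(A+1)(s+1)\ge2A_2.$$

Apply Theorem \ref{SS:main} with $a=a(\rho)$. By \eqref{E:a}, $R\ge\kappa'\rho^{4A/2^m}\ge\rho^{1/N}$ for small $\rho$, and $b_n\le C^{n+1}\rho^{-A}$. If $\Lambda$ is Bruno, $a(\rho)\ge a(0)$ bounds $R$ from below. For $r=O(\rho)$ we have $r/2R\le\rho^{1/2}$. By 3) of that theorem and Cauchy's inequalities, $w-w_m$ and its derivatives of order $\le s+1$ are $O(\rho^L)$ for $(x,\mu)=O(\rho)$.

Put $p_m(t)=\chi(Dc_m(\zeta_m(t)))$. For $\eta\in W\times\CM^d$, let $\mathcal H(t,\eta)$ be the value of $(c,q)$ at $(\zeta_m(t),p_m(t))+\eta$. Define $\mathcal H_m$ in the same way from $w_m$. Then $\mathcal H_m(t,0)=O(|t|^{2^m})$. The matrix $J(t)=\partial_\eta\mathcal H_m(t,0)$ is block triangular, with determinant $\pm\delta_m(t)+O(|t|^{2^m-1})$, where $\delta_m$ is the Taylor polynomial of $\delta$ of degree $2^m$. Set
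$$O_\rho=\{|t|<\rho:\ |\delta_m(t)|>\rho^{A_1}\}.$$
This set meets real lines in a bounded number of intervals. By the sublevel estimate used in \ref{SS:measure}, its complement in the ball has measure $O(\rho^{A_1/s_1})$.

On $O_\rho$, the derivatives of $J^{-1}$ of order $\le s$ are $O(\rho^{-(s+1)A_1})$. Split $\mathcal H$ into $J\eta$, the term $\mathcal H_m(t,0)$, the quadratic remainder of $\mathcal H_m$, and $\mathcal H-\mathcal H_m$. By the choice of $A_2$ and $L$,
$$\rho^{-A_2}J(t)^{-1}\mathcal H(t,\rho^{A_2}\eta')=\eta'+O(\rho)$$
in the $C^s$-norm on $O_\rho\times\{|\eta'|\le1\}$. The contraction principle gives a solution $\eta(t)$ of $\mathcal H=0$ with $C^s$-norm $O(\rho^{A_2})$.

Let $(x^*,\mu,\omega,p)$ be the corresponding point. Lemma \ref{SS:measure} applies to $y_\rho=(\omega,p)$, so $y_\rho\in Z(a(\rho))$ outside a set of measure $O(\rho^{A/s})$. Both exceptional sets have relative measure $O(\rho^N)$. For the remaining $t$, the resonant series $c$ and $q$ vanish at $x^*$, hence on $\overline{Tx^*}\cap\DM_R$, and \eqref{E:1} concludes the proof.
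\end{proof}

\subsection{Two examples}
\emph{The detuning of any singularity.} Let $X(x)$ be any singular germ, with $(N_0x)_i\in\{0,x_{i+1}\}$. The family $X+\phi x$, $\phi\in\CM^d$, has a normal form $(S+N_0+\phi)x+O(|x|^2)$. Substitute $x_i=t_0^{d+i}(1+t_i)$. Then $F_i/x_i$ is a power series congruent to $\lambda_i+\phi_i-\omega_i$ modulo $t_0$. Solving for $\phi$ gives a branch with parameters $(t_0,\dots,t_d,\omega-\Lambda)$. It is regular along the $\phi$-space, and it is non-degenerate since $\omega$ is free. So every singularity has arbitrarily small detunings with invariant toric varieties of dimension $\dim T$.

\emph{The multiple Hopf bifurcation.} Let the eigenvalues be $\pm\alpha_1,\dots,\pm\alpha_n$, with the $\alpha_i$ independent over $\QM$, and let $\mu\in\CM^n$. The normal form is
$$\dot x_i=g_i(u,\mu)x_i,\qquad\dot x'_i=h_i(u,\mu)x'_i,\qquad u_i=x_ix_i'.$$
If $\partial(g+h)/\partial\mu(0)$ is invertible, solve $g+h=0$ for $\mu(u)$. Then $x_i=x'_i=t_i$ gives a branch, regular along the $(\mu,\omega)$-space. Theorem \ref{SS:branch} applies as soon as the series $g_i(u,\mu(u))$ are linearly independent over $\RM$, however Liouville the $\alpha_i$ may be.

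Suppose in addition that $X$ is real for the involution $(x,x',\mu)\mapsto(\bar x',\bar x,\bar\mu)$. The iteration commutes with this involution, and $\widehat\Psi$, $\zeta_m$ and the cut-offs can be chosen to respect it. By uniqueness, $\eta(t)$ is then real for real $t$. The measure estimates hold unchanged on real balls. We obtain real quasi-periodic tori for a set of radii of density one.

\section{Degenerate frequencies}
\subsection{Wolff--Denjoy series}\label{SS:wolff}
Let $\vartheta=2^{1/3}$ and
$$\alpha=(1,\vartheta,\vartheta^2,i,i\vartheta,i\vartheta^2,\alpha_7),\qquad\sum_j\alpha_j=0.$$
Each $\gamma$ in $\Gamma=\ZM[\vartheta,i]$ equals $(\alpha,K_\gamma)$ for a unique $K_\gamma\in\NM^7$ having a zero entry. Call $|K_\gamma|$ its \emph{height}. It is comparable to the largest coordinate of $\gamma$ in the basis $\alpha_1,\dots,\alpha_6$, so $O(n^6)$ elements have height $\le n$.

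These elements are $O(n^{-2})$-dense in the unit disc. Indeed, $\epsilon=\vartheta-1$ is a unit whose other conjugates have modulus $\epsilon^{-1/2}$, so $\epsilon^j$ has height $O(\epsilon^{-j/2})$. It suffices to expand real and imaginary parts in base $\epsilon$ with bounded digits.

Series like the following go back to Wolff and Denjoy \cite{Denjoy,Sibilev}. We use duality as in \cite{BSZ}, together with an argument of Domar \cite{Domar}.
\begin{lemma}
Let $0<r<r'<1$. There are numbers $A_\gamma=O(\exp(-|K_\gamma|^{3/2}))$, zero unless $r<|\gamma|<r'$, such that
$$\sum_{\gamma\in\Gamma}\frac{A_\gamma}{\gamma-\mu}=\begin{cases}1&\text{if }|\mu|<r,\\0&\text{if }|\mu|>r'.\end{cases}$$
\end{lemma}
\begin{proof}
Let $\varphi$ be holomorphic near the closed annulus, with $|\varphi(\gamma)|\le\exp(|K_\gamma|^{3/2})$ at all points of $\Gamma$ in the open annulus. We bound $\varphi$ on the middle circle.

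For $j$ large, every point $z_j$ is within $\delta_j=Cj^{-4/3}$ of some $\gamma$ with $\exp(|K_\gamma|^{3/2})\le2^{j-1}$. Suppose that $|\varphi(z_j)|\ge2^j$ and that the disc of radius $10\delta_j$ about $z_j$ lies in the annulus. Then this disc contains a point $z_{j+1}$ with $|\varphi(z_{j+1})|\ge2^{j+1}$. Otherwise Schwarz's lemma would give
$$2^{j-1}\le|\varphi(z_j)-\varphi(\gamma)|\le2^{j+2}/10.$$
Choose $j_0$ with $\sum_{j\ge j_0}10\delta_j<(r'-r)/2$. If $|\varphi|\ge2^{j_0}$ somewhere on the middle circle, the process continues indefinitely inside the annulus and $\varphi$ is unbounded, which is absurd.

By homogeneity, the integral over the middle circle therefore satisfies
$$\Big|\frac1{2\pi i}\oint\varphi\,dz\Big|\le C\sum_{r<|\gamma|<r'}\exp(-|K_\gamma|^{3/2})\,|\varphi(\gamma)|$$
for all $\varphi$ holomorphic near the closed annulus. By the Hahn--Banach theorem this functional equals $\sum A_\gamma\varphi(\gamma)$, with $A_\gamma$ as stated. Take $\varphi=1/(z-\mu)$.
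\end{proof}

\subsection{A family without invariant varieties}\label{SS:counter}
\begin{theorem}
There is a one-parameter holomorphic family of vector fields on $(\CM^{10},0)$ with algebraic, hence Bruno, eigenvalues and a regular branch with $\mu=t^7$, such that the invariant variety described in Theorem \ref{SS:branch} fails to exist for almost every $t$ with $\rho/2<|t|<\rho$, for all small $\rho$.
\end{theorem}
\begin{proof}
We arrange that, for every $\mu$, one of two normal exponents is exactly resonant.

\emph{The family.} Write $K_\gamma+K_{-\gamma}=(n_\gamma-1)(1,\dots,1)$, so that $1\le n_\gamma\le|K_\gamma|+1$. For $j\ge1$ let $A^j_\gamma$ be given by the lemma for the annulus $\mathcal A_j=\{2^{-j}\le|\mu|\le\frac32\,2^{-j}\}$. These annuli are disjoint. The functions
$$e_j(\mu)=1-\sum_\gamma A^j_\gamma\sum_{k<n_\gamma}\frac{\mu^k}{\gamma^{k+1}},\qquad f_j(x)=-\sum_\gamma A^j_\gamma\,\gamma^{-n_\gamma}x^{K_{-\gamma}},$$
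where $x\in\CM^7$, are entire, and $e_j(0)=0$.

Put $\ell_1=\sqrt3$ and $\ell_2=\sqrt5$. Choose $\gamma_j\in\Gamma$ tending to $\ell_1$ for odd $j$ and to $\ell_2$ for even $j$. We make the convergence so fast that, for $\iota=1,2$, the series
$$e^{(\iota)}=\sum_{j\equiv\iota\ (2)}(\gamma_j-\gamma_{j+2})e_j,\qquad f^{(\iota)}=\sum_{j\equiv\iota\ (2)}(\gamma_j-\gamma_{j+2})f_j$$
converge uniformly on the unit polydisc. With $u=x_1\cdots x_7$ and numbers $|\xi_\gamma|\le1$ to be chosen, consider
\begin{align*}
\dot x_1&=(\alpha_1+u-\mu)x_1,\qquad\dot x_j=\alpha_jx_j\quad(2\le j\le7),\\
\dot z&=\mu z+\mu\sum_{\gamma\ne0}x^{K_\gamma},\\
\dot v_\iota&=\big(\ell_\iota+e^{(\iota)}(\mu)+f^{(\iota)}(x)z\big)v_\iota+\mu^2\sum_\gamma\xi_\gamma x^{K_\gamma}\quad(\iota=1,2).
\end{align*}

\emph{The branch.} Here $\tf$ is given by $\omega_1+\dots+\omega_7=0$ and $\omega_z=0$. Normalising first $z$ and then the $v_\iota$ leaves the $x$-equations unchanged. The other equations become
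$$\dot z=\mu z,\qquad \dot v_\iota=(\ell_\iota+g_\iota(u,z,\mu))v_\iota.$$
A branch is given by
$$x_j=t,\quad z=v_\iota=0,\quad\mu=t^7,\quad\omega_j=\alpha_j,\quad\omega_{v_\iota}=\ell_\iota+g_\iota(t^7,0,t^7)+t.$$
It is regular along the space of the variables $x_1,z,v_1,v_2,\omega_2,\dots,\omega_7$, with $\delta=\pm t^{22}$. This space lies in $\mu=0$, so the parameter remains $t^7$.

\emph{An obstruction.} By the Borel--Cantelli lemma, almost every $\mu$ is non-zero and satisfies $|\gamma-\mu|\ge c_\mu|K_\gamma|^{-4}$ for all $\gamma\ne0$, with $c_\mu>0$. Fix such a $\mu=t^7$, and suppose that the invariant variety exists.

The orbit closure contains the point obtained from $x^*$ by setting $v_1=v_2=0$. Restrict $\Phi$ to the orbit of this point under the compact torus $\{\tau\in(S^1)^7:\tau_1\cdots\tau_7=1\}$. We get smooth functions $x(\tau),z(\tau),v(\tau)$ which solve the system with the dot replaced by $\partial_\omega$, and $x_j=t\tau_j(1+O(\rho))$.

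Now compare Fourier coefficients. For $j\ge2$ we find $\omega_j=\alpha_j$. So $\omega_1=\alpha_1$ too, and $x_j$ is a multiple of $\tau_j$ for $j\geq2$. Next, $\partial_\alpha(1/u)=\mu/u-1$ forces $u=\mu$. Thus $x(\tau)$ is an orbit of the compact torus in $\{u=\mu\}$, and
$$z=\mu\sum_{\gamma\ne0}\frac{x^{K_\gamma}}{\gamma-\mu}.$$
This series converges on the open unit polydisc. The mean of $x^{K_{-\gamma}}z$ over the torus is $\mu^{n_\gamma}/(\gamma-\mu)$. Hence the mean of $e_j+f_jz$ is
$$1-\sum_\gamma\frac{A^j_\gamma}{\gamma-\mu},$$
which is $0$ in the disc surrounded by $\mathcal A_j$ and $1$ beyond $\mathcal A_j$.

For at least one parity $\iota$, the point $\mu$ avoids all the annuli of that parity. For this $\iota$, the mean of $\ell_\iota+e^{(\iota)}+f^{(\iota)}z$ telescopes to some $\gamma_k\in\Gamma$. Since $\alpha$ is algebraic, its small denominators have polynomial lower bounds. So on $\{u=\mu\}$ this function equals $\gamma_k+\partial_\alpha\varphi$, with $\varphi$ holomorphic on the open unit polydisc and independent of $\xi$. The equation for $v_\iota$ becomes
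$$\partial_\alpha\big(x^{-K_{\gamma_k}}e^{-\varphi}v_\iota\big)=\mu^2\sum_\gamma\xi_\gamma\,e^{-\varphi}x^{K_\gamma-K_{\gamma_k}}.$$
Taking means gives
\begin{equation}\label{E:obs}
\sum_\gamma\xi_\gamma m_\gamma(\mu)=0,
\end{equation}
where $m_\gamma$ is the mean of $e^{-\varphi}x^{K_\gamma-K_{\gamma_k}}$. This mean is the invariant part of a Laurent series evaluated at $u=\mu$, so it is a measurable function of $\mu$ alone. The $m_\gamma$ are summable. They do not all vanish, because the $x^{K_\gamma}$ run through all characters of the torus, up to constants.

Choose the $\xi_\gamma$ independently and uniformly in the unit disc. For each $\mu$ as above, \eqref{E:obs} has probability zero. By Fubini's theorem, almost every choice of $\xi$ violates \eqref{E:obs} for almost every $\mu$.
\end{proof}

\end{document}
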